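\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}
\newtheorem{defin}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\real}{\mathbb R}
\newcommand{\bb}{{\bf b}}
\newcommand{\bd}{{\bf d}}
\newcommand{\be}{{\bf e}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bo}{{\bf 0}}
\newcommand{\bba}{{\bf A}}
\newcommand{\method}[1]{\par\medskip\noindent\fbox{\parbox{0.96\linewidth}{#1}}\par\medskip}

\title{Sparsity Constrained Minimization:\\ Pivots and Short Convergence Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the convergence theorems of Beck and Eldar for minimizing a smooth function over the $s$-sparse vectors. These theorems concern iterative hard thresholding and the greedy and partial sparse-simplex methods. We record the discrete choices of a sparse-simplex iteration in an object, called a pivot, which remains valid at an accumulation point even when the support shrinks. One inequality at that point then replaces the decrease estimates and the case analysis of the original proof. The same inequality shows that coordinate-wise minima are stationary. No hypothesis is added and no constant is weakened.
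\end{abstract}

\section{Introduction}

Compressed sensing, subset selection and sparse phase retrieval all lead to problems of the form
$$ \mbox{(P):} \quad \begin{array}{ll} \min & f(\bx) \\ \mbox{s.t.} & \|\bx\|_0 \leq s. \end{array}$$
Here $f:\real^n\to\real$ is continuously differentiable and possibly nonconvex, $\|\bx\|_0$ is the number of nonzero entries of $\bx$, and the integer $s$ satisfies $1\le s<n$.

Beck and Eldar \cite{BE} introduced three necessary optimality conditions for (P): basic feasibility, $L$-stationarity and coordinate-wise (CW) minimality. Their main result says which of these conditions is reached by each of three algorithms. It has the following parts, numbered as in the arXiv version of \cite{BE}.
\begin{itemize}
\item Iterative hard thresholding (IHT) accumulates only at $L$-stationary points (Theorem 3.1). For least squares with an $s$-regular matrix, the whole sequence converges (Theorem 3.2).
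\item The greedy sparse-simplex method accumulates only at CW-minima (Theorem 3.3), and these are $L_2(f)$-stationary (Theorem 2.4).
\item The partial sparse-simplex method accumulates only at basic feasible points (Lemma 3.3), and its accumulation points are also $L_2(f)$-stationary (Theorem 3.4).
\end{itemize}
The stationarity claims assume a Lipschitz gradient, and $L_2(f)$ is the Lipschitz constant for pairs of coordinates. We prove all of these statements.

The difficulty lies in the sparse-simplex methods. Their moves depend on the support of the iterate, and the support can shrink in the limit. For the partial method, the proof in \cite{BE} first derives two lower bounds on the decrease per iteration (Lemma 4.1 there). It then separates three cases, according to the sparsity of the limit and of the iterates. The last case needs a further estimate, which compares the gradient before and after an entry is deleted.

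We reverse the order and take the limit before making any estimate. Along a subsequence, the support, the leaving index and the entering index are constant. We keep this triple, which we call a \emph{pivot}, at the limit point, and do not recompute it from the support of the limit. The conditions defining a pivot are closed, so they still hold there. What remains is a one-line computation at a single point, which also proves Theorem 2.4 of \cite{BE}.

Several ingredients come from earlier work. Passing to the limit in the inequality that defines a descent step is classical \cite{Z69}. Our proof that IHT accumulates at $L$-stationary points is the argument of Razaviyayn, Hong and Luo \cite[Theorem 1]{RHL}, applied to a nonconvex set, and we claim no novelty for it. Another short argument, based on sufficient decrease, appears in \cite{L15}. Convergence of IHT for least squares goes back to Blumensath and Davies \cite{BD08}. For bounded sequences it also follows from the Kurdyka--\L ojasiewicz theory \cite{ABS}, which we do not need. The idea of testing a swap against a two-coordinate quadratic bound is from \cite{BE}. Beck and Hallak \cite{BH16} use supersets of the support, and their simple-CW condition tests a single swap; this is the closest precursor of our Lemma~\ref{lem:pivot}. Lapucci, Levato, Rinaldi and Sciandrone \cite{LLRS} carry a fixed index set to the limit in their analysis of a different algorithm. More recent swap methods are studied in \cite{BM26,KSB26}. Our contribution is the closedness of the whole pivot, including the rule for selecting the swap, and the resulting proof. For the partial sparse-simplex theorem we know of no earlier proof other than the original one.

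Section~\ref{sec:opt} recalls the optimality conditions and introduces pivots. Section~\ref{sec:alg} states the algorithms and their convergence theorems, which are proved in Section~\ref{sec:proof}. No result of \cite{BE} is used.

\section{Optimality Conditions}
\label{sec:opt}

\subsection{Notation and Assumptions}

We write $C_s$ for the closed set $\{\bx:\|\bx\|_0\le s\}$ and $I_1(\bx)=\{i:x_i\ne0\}$ for the support of $\bx$. The $s$th largest of the numbers $|x_1|,\ldots,|x_n|$ is denoted by $M_s(\bx)$. The function $M_s$ is continuous, and it vanishes exactly when $\|\bx\|_0<s$. An index set used as a subscript selects entries of a vector or columns of a matrix. The set $P_{C_s}(\bx)$ of points of $C_s$ nearest to $\bx$ consists of the vectors obtained by keeping $s$ entries of largest magnitude and setting the others to zero.

The following assumption is in force only where it is mentioned.

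\begin{assumption}\label{as:lip}
The gradient $\nabla f$ is Lipschitz on $\real^n$ with constant $L(f)>0$.
\end{assumption}

Under this assumption, $L_2(f)$ denotes any positive constant such that
$$\|\nabla_{\{i,j\}}f(\bx+\bd)-\nabla_{\{i,j\}}f(\bx)\|\le L_2(f)\|\bd\|$$
for all $\bx$, all $i\ne j$ and all $\bd$ with $I_1(\bd)\subseteq\{i,j\}$. The local Lipschitz constant of \cite{BE} has this property. Put
$$h_L(\by,\bx)=f(\bx)+\langle\nabla f(\bx),\by-\bx\rangle+\frac L2\|\by-\bx\|^2 .$$
We use the standard descent inequality
\begin{equation}\label{descent}
f(\by)\le h_L(\by,\bx)\quad\mbox{if } L\ge L(f),\mbox{ or if } L\ge L_2(f)\mbox{ and }\|\by-\bx\|_0\le2 .
\end{equation}
To verify it, let $\bd=\by-\bx$ and write
$$f(\by)-f(\bx)-\langle\nabla f(\bx),\bd\rangle=\int_0^1\langle\nabla f(\bx+\tau\bd)-\nabla f(\bx),\bd\rangle\,d\tau .$$
Only the coordinates in $I_1(\bd)$ contribute, so in either case the integrand is at most $L\tau\|\bd\|^2$.

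\subsection{Basic Feasibility and $L$-Stationarity}

\begin{defin}[\cite{BE}]
A point $\bx\in C_s$ is \emph{basic feasible (BF)} if $\nabla f(\bx)$ vanishes on $I_1(\bx)$, and vanishes altogether when $\|\bx\|_0<s$. For $L>0$, the point is \emph{$L$-stationary} if $\bx\in P_{C_s}\left(\bx-\frac1L\nabla f(\bx)\right)$.
\end{defin}

Completing the square in $h_L$ gives
\begin{equation}\label{model}
P_{C_s}\Big(\bx-\frac1L\nabla f(\bx)\Big)=\argmin_{\by\in C_s}h_L(\by,\bx).
\end{equation}
Also, $\bx\in C_s$ is $L$-stationary whenever
\begin{equation}\label{explicit}
\nabla_if(\bx)=0\ \mbox{ for } i\in I_1(\bx),\qquad \|\nabla f(\bx)\|_\infty\le L\,M_s(\bx).
\end{equation}
Indeed, the gradient step then leaves the nonzero entries of $\bx$ unchanged, and replaces the zero entries by numbers of magnitude at most $M_s(\bx)$. Hence $\bx$ is recovered by keeping $s$ largest entries.

\subsection{Pivots}

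\begin{defin}
Let $S\subseteq\{1,\ldots,n\}$, and let $p,q$ be indices with $q\notin S$. The triple $\pi=(S,p,q)$ is a \emph{pivot} at $\bx\in C_s$ if
\begin{equation}\label{pivot}
x_i=0\ \mbox{ for } i\notin S,\qquad |x_p|=M_s(\bx),\qquad |\nabla_qf(\bx)|=\max_{i\notin S}|\nabla_if(\bx)| .
\end{equation}
Its \emph{trial set} is
$$T_\pi(\bx)=\{\bx+t\be_i: i\in S,\ t\in\real\}\ \cup\ \{\bx-x_p\be_p+t\be_q: t\in\real\}.$$
\end{defin}

Since $s<n$, every $\bx\in C_s$ has a pivot with $S=I_1(\bx)$. We allow $S$ to be larger than the support so that, for a fixed triple, the conditions (\ref{pivot}) are equations between continuous functions of $\bx$. They are therefore preserved under limits.

\begin{lem}\label{lem:pivot}
Let $\pi=(S,p,q)$ be a pivot at $\bx\in C_s$, and suppose that $f(\bx)\le f(\by)$ for all $\by\in T_\pi(\bx)$. Then $\bx$ is BF. Under Assumption~\ref{as:lip}, it satisfies (\ref{explicit}) with $L=L_2(f)$, and so is $L_2(f)$-stationary.
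\end{lem}

\begin{proof}
Let $\bg=\nabla f(\bx)$. For $i\in S$ the function $t\mapsto f(\bx+t\be_i)$ is minimal at $0$, so $g_i=0$. Thus $\bg$ vanishes on $I_1(\bx)$, and $\|\bg\|_\infty=|g_q|$. If $\|\bx\|_0<s$, then $x_p=0$, so $t\mapsto f(\bx+t\be_q)$ is also minimal at $0$. This gives $g_q=0$ and hence $\bg=\bo$. Therefore $\bx$ is BF.

Under Assumption~\ref{as:lip}, let $L=L_2(f)$ and $\bd=-x_p\be_p-(g_q/L)\be_q$. The two summands are orthogonal because $x_q=0$, and $x_pg_p=0$ because $\bg$ vanishes on $I_1(\bx)$. As $\bx+\bd\in T_\pi(\bx)$, inequality (\ref{descent}) gives
$$0\le f(\bx+\bd)-f(\bx)\le-\frac{g_q^2}{L}+\frac L2\Big(x_p^2+\frac{g_q^2}{L^2}\Big)=\frac{L^2x_p^2-g_q^2}{2L}.$$
Hence $\|\bg\|_\infty=|g_q|\le L|x_p|=L\,M_s(\bx)$.
\end{proof}

\subsection{Coordinate-Wise Minima}

For $\bx\in C_s$ let
$$G(\bx)=\begin{cases}\{\bx+t\be_j: 1\le j\le n,\ t\in\real\}, & \|\bx\|_0<s,\\
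\{\bx-x_i\be_i+t\be_j: i\in I_1(\bx),\ 1\le j\le n,\ t\in\real\}, & \|\bx\|_0=s.\end{cases}$$

\begin{defin}[\cite{BE}]
A point $\bx\in C_s$ is a \emph{CW-minimum} if $f(\bx)\le f(\by)$ for all $\by\in G(\bx)$.
\end{defin}

One family of moves is available at every sparsity level:
\begin{equation}\label{common}
|x_p|=M_s(\bx)\quad\Longrightarrow\quad \bx-x_p\be_p+t\be_j\in G(\bx)\ \mbox{ for all } j,t .
\end{equation}
This holds because $x_p=0$ when $\|\bx\|_0<s$, and $p\in I_1(\bx)$ when $\|\bx\|_0=s$. Taking $j=i$ in the definition shows that $G(\bx)$ also contains $\bx+t\be_i$ for all $i\in I_1(\bx)$ and $t\in\real$. Consequently,
\begin{equation}\label{incl}
T_\pi(\bx)\subseteq G(\bx)\quad\mbox{for every pivot $\pi$ at $\bx$ with } S=I_1(\bx).
\end{equation}

\begin{theorem}[{\cite[Theorem 2.4]{BE}}]\label{thm:cw}
Under Assumption~\ref{as:lip}, every CW-minimum satisfies (\ref{explicit}) with $L=L_2(f)$, and so is $L_2(f)$-stationary.
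\end{theorem}

\begin{proof}
By (\ref{incl}), Lemma~\ref{lem:pivot} applies.
\end{proof}

In the same way, CW-minima are BF without Assumption~\ref{as:lip}. Since $G(\bx)\subseteq C_s$, both conclusions apply to the optimal solutions of (P).

\section{The Algorithms}
\label{sec:alg}

Each method starts from an arbitrary $\bx^0\in C_s$, and ties may be broken in any way. As in \cite{BE}, the minima that define the sparse-simplex steps are taken to be attained. A run that stops because no trial point improves on $\bx^k$ is continued as a constant sequence. It then obeys the rules below for all $k$.

\subsection{The IHT Method}

\method{{\bf The IHT Method}\\
{\bf Input:} $L\ge L(f)$.\\
{\bf Step $k$:} choose $\bx^{k+1}\in P_{C_s}\left(\bx^k-\frac1L\nabla f(\bx^k)\right)$.}

\begin{theorem}[{\cite[Theorem 3.1]{BE}}]\label{thm:iht}
Under Assumption~\ref{as:lip}, every accumulation point of an IHT sequence with $L\ge L(f)$ is $L$-stationary.
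\end{theorem}

The proof is in Section~\ref{pf:iht}. The statement in \cite{BE} has the strict inequality $L>L(f)$.

A matrix is called \emph{$s$-regular} if any $s$ of its columns are linearly independent.

\begin{theorem}[{\cite[Theorem 3.2]{BE}}]\label{thm:ls}
If $f(\bx)=\|\bba\bx-\bb\|^2$ with $\bba$ $s$-regular, then every IHT sequence with $L>L(f)$ converges to an $L$-stationary point.
\end{theorem}

The proof is in Section~\ref{pf:ls}.

\subsection{The Greedy Sparse-Simplex Method}

\method{{\bf The Greedy Sparse-Simplex Method}\\
{\bf Step $k$:} let $\bx^{k+1}$ minimize $f$ over $G(\bx^k)$.}

\begin{theorem}[{\cite[Theorem 3.3]{BE}}]\label{thm:greedy}
Every accumulation point of a greedy sparse-simplex sequence is a CW-minimum.
\end{theorem}

The proof is in Section~\ref{pf:greedy}. Under Assumption~\ref{as:lip}, these points are $L_2(f)$-stationary by Theorem~\ref{thm:cw}.

\subsection{The Partial Sparse-Simplex Method}

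When the support is full, this method compares the best move along a coordinate of the support with a single swap. In that swap a smallest nonzero entry leaves, and a zero entry with the largest absolute partial derivative enters.\footnote{The formula for the support coordinate $i_k^1$ in the arXiv version of \cite{BE} has argmax in place of argmin. We follow the verbal description and the proofs given there, which use the coordinate of greatest decrease.} In our notation it reads as follows.

\method{{\bf The Partial Sparse-Simplex Method}\\
{\bf Step $k$:} choose a pivot $\pi_k=(I_1(\bx^k),p_k,q_k)$ at $\bx^k$.\\
$\bullet$ If $\|\bx^k\|_0<s$, let $\bx^{k+1}$ minimize $f$ over $G(\bx^k)$.\\
$\bullet$ If $\|\bx^k\|_0=s$, let $\bx^{k+1}$ minimize $f$ over $T_{\pi_k}(\bx^k)$.}

\begin{theorem}[{\cite[Lemma 3.3 and Theorem 3.4]{BE}}]\label{thm:partial}
Every accumulation point of a partial sparse-simplex sequence is BF. Under Assumption~\ref{as:lip}, it is $L_2(f)$-stationary.
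\end{theorem}

The proof is in Section~\ref{pf:partial}.

\section{Proofs of the Convergence Theorems}
\label{sec:proof}

The three theorems on accumulation points use the following observation, with different choices of $\varphi$.

\begin{lem}\label{lem:limit}
Let $\{f(\bx^k)\}$ be nonincreasing, and let $\bx^k\to\bx^*$ along an infinite set $K$ of indices. If $\varphi:\real^n\to\real$ is continuous and $f(\bx^{k+1})\le\varphi(\bx^k)$ for $k\in K$, then $f(\bx^*)\le\varphi(\bx^*)$.
\end{lem}

\begin{proof}
By monotonicity and continuity, $f(\bx^*)=\inf_kf(\bx^k)$. Thus $f(\bx^*)\le\varphi(\bx^k)$ for $k\in K$, and we let $k\to\infty$ in $K$.
\end{proof}

\subsection{The IHT Method}

\subsubsection{Proof of Theorem~\ref{thm:iht}}
\label{pf:iht}

By (\ref{descent}) and (\ref{model}), for every $\by\in C_s$,
$$f(\bx^{k+1})\le h_L(\bx^{k+1},\bx^k)\le h_L(\by,\bx^k).$$
The choice $\by=\bx^k$ shows that $\{f(\bx^k)\}$ is nonincreasing. At an accumulation point $\bx^*\in C_s$, Lemma~\ref{lem:limit} with $\varphi=h_L(\by,\cdot)$ gives $h_L(\bx^*,\bx^*)=f(\bx^*)\le h_L(\by,\bx^*)$ for every $\by\in C_s$. By (\ref{model}), $\bx^*$ is $L$-stationary. \qed

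\subsubsection{Proof of Theorem~\ref{thm:ls}}
\label{pf:ls}

Let $\bd^k=\bx^k-\bx^{k-1}$. By (\ref{descent}) and (\ref{model}),
$$f(\bx^k)+\frac{L-L(f)}2\|\bd^k\|^2\le h_L(\bx^k,\bx^{k-1})\le f(\bx^{k-1}).$$
Since $f\ge0$, it follows that $\bd^k\to\bo$. Let $S_k$ be the set of $s$ indices kept by the projection that produces $\bx^k$. Then $\nabla_{S_k}f(\bx^{k-1})=-L\bd^k_{S_k}$, so
$$\|\nabla_{S_k}f(\bx^k)\|\le(L+L(f))\|\bd^k\|\to0 .$$
For $|S|=s$, let $\bz(S)$ equal $(\bba_S^T\bba_S)^{-1}\bba_S^T\bb$ on $S$ and zero elsewhere. Every $\bx$ supported in $S$ satisfies
$$(\bx-\bz(S))_S=\tfrac12(\bba_S^T\bba_S)^{-1}\nabla_Sf(\bx).$$
There are finitely many sets $S$, so $\bx^k-\bz(S_k)\to\bo$, and hence $\bz(S_k)-\bz(S_{k-1})\to\bo$. As $\bz(S_k)$ takes finitely many values, it is eventually constant. Thus $\{\bx^k\}$ converges, and its limit is $L$-stationary by Theorem~\ref{thm:iht}. \qed

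\subsection{The Sparse-Simplex Methods}

Both methods minimize $f$ over a subset of $C_s$ containing $\bx^k$, so $\{f(\bx^k)\}$ is nonincreasing. Attach to each $\bx^k$ a pivot $\pi_k=(I_1(\bx^k),p_k,q_k)$; for the partial method, take the one it chose. Let $\bx^*\in C_s$ be an accumulation point. There are only finitely many triples, so we can find an infinite set $K$ along which $\bx^k\to\bx^*$ and $\pi_k$ equals a fixed triple $\pi=(S,p,q)$. Passing to the limit in (\ref{pivot}) shows that
\begin{equation}\label{closed}
\pi \mbox{ is a pivot at } \bx^*.
\end{equation}

\subsubsection{Proof of Theorem~\ref{thm:greedy}}
\label{pf:greedy}

Write a given $\by\in G(\bx^*)$ as $\bx^*-x_i^*\be_i+t\be_j$. If $\|\bx^*\|_0=s$, we take $i\in I_1(\bx^*)$, and note that $I_1(\bx^*)=S$. Otherwise we take $i=p$, which is possible since $x_p^*=0$ by (\ref{closed}). For $k\in K$ we then have $\bx^k-x_i^k\be_i+t\be_j\in G(\bx^k)$, by definition in the first case and by (\ref{common}) in the second. Lemma~\ref{lem:limit} with $\varphi(\bx)=f(\bx-x_i\be_i+t\be_j)$ gives $f(\bx^*)\le f(\by)$. \qed

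\subsubsection{Proof of Theorem~\ref{thm:partial}}
\label{pf:partial}

For $k\in K$, the update rule and (\ref{incl}) give $f(\bx^{k+1})\le f(\by)$ for all $\by\in T_\pi(\bx^k)$. For each $t\in\real$, apply Lemma~\ref{lem:limit} to
$$\varphi(\bx)=f(\bx+t\be_i)\quad(i\in S)\qquad\mbox{and}\qquad\varphi(\bx)=f(\bx-x_p\be_p+t\be_q).$$
This yields $f(\bx^*)\le f(\by)$ for all $\by\in T_\pi(\bx^*)$. In view of (\ref{closed}), Lemma~\ref{lem:pivot} gives both conclusions. \qed

\begin{remark}
Suppose that the iterates have $s$ nonzero entries and $\bx^*$ has fewer. This is the case that takes the most work in \cite{BE}, and the last proof does not distinguish it. The set $S$ retains the coordinates that have vanished, so their partial derivatives are zero at $\bx^*$, and the index $q$ controls all coordinates outside $S$. In particular, $\nabla f(\bx^*)=\bo$ follows without Assumption~\ref{as:lip}, whereas the proof of Lemma 3.3 in the arXiv version of \cite{BE} addresses only the coordinates in $I_1(\bx^*)$. The standing hypothesis of \cite{BE} that $f$ is bounded below is not needed for Theorems~\ref{thm:iht}, \ref{thm:greedy} and~\ref{thm:partial}.
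\end{remark}

\end{document}
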